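\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{notation}{\begin{lemma1}{\bf Notation.}\rm}{\end{lemma1}}

\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\Pico{{\rm Pic}^{\circ}}
\newcommand\ctop{\chi_{\rm top}}

\title[Meromorphic functions on threefolds with $b_2=0$]{Meromorphic functions on compact complex threefolds with vanishing second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The article \cite{CDP20} of Campana, Demailly and Peternell, which revises \cite{CDP98}, states two theorems on compact complex threefolds with $b_2=0$ and positive algebraic dimension. The first is a vanishing theorem, valid when some meromorphic function has a point of indeterminacy. We give a short proof of it at full strength, by linear algebra on a pencil of surfaces.

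The second theorem concerns holomorphic algebraic reductions. It is not proved here as stated, because it is false: the complex structures on $S^6$ found in 2026 \cite{AC26}, \cite{En26} contradict both the theorem and its corollary $a(S^6)=0$. We prove its numerical conclusions under one further hypothesis, which excludes a type of fiber occurring in these examples.

\section{Statement of the results}

Manifolds are connected, and \emph{generic} means outside a nowhere dense analytic subset. The following is \cite[Theorem 2.1]{CDP20}.

\begin{theorem} \label{MT1}
Let $X$ be a compact complex threefold with $b_2(X)=0$, carrying a meromorphic map $g: X \dashrightarrow \mathbb P_1$ which is not holomorphic. For every holomorphic vector bundle $B$ on $X$ the following hold.
\begin{enumerate}[(a)]
\item For generic $\sM \in \Pico(X)$, all the groups $H^i(X,B \otimes \sM)$ vanish.
\item $\chi(X,B \otimes \sM)=0$ for every $\sM \in \Pico(X)$.
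\item $c_3(X)=0$; equivalently, $(b_1(X),b_3(X))$ is $(0,2)$ or $(1,0)$.
\end{enumerate}
\end{theorem}

On any compact complex threefold with $b_2=0$ we also have $b_4=0$, so all first and second Chern classes are torsion. The Riemann--Roch and Gauss--Bonnet formulas therefore read
\begin{equation} \label{RR}
\chi(X,B \otimes \sM)=\tfrac12 c_3(B), \qquad c_3(X)=\ctop(X)=2-2b_1(X)-b_3(X),
\end{equation}
for any line bundle $\sM$. Thus (b) and (c) follow from (a).

Suppose next that $a(X)=1$, that the algebraic reduction is holomorphic, and that $H^1(X,\mathbb Z)=H^2(X,\mathbb Z)=0$. In this situation \cite[Theorem 2.2]{CDP20} asserts that
\begin{equation} \label{claims}
H^i(X,T_X \otimes \sM)=0 \ \ (i \ne 1), \qquad \chi(X,T_X \otimes \sM) \leq 0, \qquad c_3(X) \leq 0.
\end{equation}
Here is what we can prove instead. Call a fiber \emph{exceptional} if its reduction is an irreducible non-normal rational surface.

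\begin{theorem} \label{MT2}
Let $X$ be a compact complex threefold with $b_2(X)=0$ and $a(X)=1$, whose algebraic reduction $f: X \to C$ is holomorphic.
\begin{enumerate}[(a)]
\item Every fiber $X_c$ which is not exceptional satisfies $\ctop(X_c) \leq 0$.
\item If no fiber is exceptional, then $c_3(X) \leq 0$, and $\chi(X,T_X \otimes \sM) \leq 0$ for all line bundles $\sM$.
\end{enumerate}
\end{theorem}

We make no claim on the individual groups $H^i(X,T_X \otimes \sM)$ in this case. For the sphere, the two theorems give

\begin{corollary} \label{cor}
A complex threefold $X$ homeomorphic to $S^6$ has $a(X) \leq 1$. If $a(X)=1$, the algebraic reduction is holomorphic and has an exceptional fiber.
\end{corollary}

\begin{proof}
Since $c_3(X)=2$, Theorem \ref{MT1} shows that every meromorphic function is a holomorphic map to $\mathbb P_1$. Two algebraically independent functions $g_1,g_2$ would thus give a surjection $X \to \mathbb P_1 \times \mathbb P_1$. Choose a point $x$ where this map is a submersion and both $g_i$ are finite. Then $(g_1-g_1(x))/(g_2-g_2(x))$ is indeterminate at $x$, a contradiction. If $a(X)=1$, the base curve of the algebraic reduction embeds in a product of projective lines, so the reduction is holomorphic. Now apply Theorem \ref{MT2}(b).
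\end{proof}

The preprint \cite{AC26} constructs a complex threefold $X$ diffeomorphic to $S^6$ with a holomorphic surjection onto $\mathbb P_1$; a self-contained proof is given in \cite[Theorem 4.1]{En26}. By Corollary \ref{cor}, this $X$ satisfies the hypotheses made for (\ref{claims}). But (\ref{RR}) gives $c_3(X)=2$ and $\chi(X,T_X \otimes \sM)=1$, so all three assertions fail, for every $\sM$. The exceptional fiber is a del Pezzo surface of degree six with the opposite sides of its hexagon of $(-1)$-curves identified \cite[sect.~2]{En26}. Hence the additional hypothesis in Theorem \ref{MT2} cannot be dropped. Honda and Viaclovsky had observed that \cite[Lemma 3.2]{CDP98}, on which the argument for (\ref{claims}) relies, overlooks monodromy; see \cite[sect.~1]{Pe26}. None of our proofs depends on these preprints.

Let us compare methods. Theorem \ref{MT1} is proved in \cite{CDP20} and by Lehn, Rollenske and Schinko \cite[Theorem 3.1]{LSS18}. Both proofs follow \cite{CDP98}: they pass to a modification of $X$ fibered over $\mathbb P_1$ and obtain the vanishing of $H^2$ from higher direct images. We treat $H^1$ instead, on $X$ itself. Each member of the pencil defined by $g$ gives a linear map between the same two groups $H^1$. After a twist all these maps are injective, and since a binary form of positive degree has a zero, the dimension must drop. This requires no resolution of indeterminacies, higher direct images, spectral sequences, duality on singular fibers or Serre vanishing.

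Three ingredients are kept from the earlier proofs: Lemma \ref{twist}, which is essentially \cite[Prop.~1.1]{CDP98} and is reproved below; the idea of twisting successively along the components of a reducible member; and the final appeal to semicontinuity and Serre duality. The determinant argument is the classical one behind Hopf's lemma on bilinear maps, and the descending chain of groups $H^1$ is familiar from the lemma of Enriques--Severi--Zariski.

Theorem \ref{MT2} is proved by estimating Betti numbers in cyclic covers of large degree, a standard device in the theory of $L^2$-invariants. The numerical input is a version of the triple point formula for degenerations of surfaces.

\section{Proof of Theorem \ref{MT1}}

Write $g=p/q$, where $p,q$ are sections of a line bundle $\sL$ whose divisors have no common component. For $t=(t_0:t_1) \in \mathbb P_1$, let $D_t$ be the divisor of $s_t=t_0p+t_1q$. The $D_t$ cover $X$. Any two of them intersect in the set $Z=\{p=q=0\}$ of codimension two, and $Z \ne \emptyset$ because $g$ is not holomorphic. Let $d$ be the order of the finite group $H^2(X,\mathbb Z)$; the $d$-th power of any line bundle lies in $\Pico(X)$.

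Effective divisors $Y$ are regarded as possibly non-reduced subspaces of $X$. A local section of $\sO_Y$ whose support has codimension at least two in $X$ is zero. Indeed, if $h$ represents the section and $y$ is an equation of $Y$, then $h/y$ is holomorphic by Riemann's extension theorem.

\begin{lemma} \label{twist}
Let $Y$ and $A$ be effective divisors without common component, and let $B$ be a vector bundle on $X$.
\begin{enumerate}[(a)]
\item The natural map $H^0(Y,B(-A)) \to H^0(Y,B)$ is injective.
\item If $Y$ has irreducible support and meets $A$, then $H^0(Y,B(-nA))=0$ for $n \gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A section in the kernel is supported on $Y \cap A$, hence is zero.

(b) The subspaces $H^0(Y,B(-nA))$ of the finite-dimensional space $H^0(Y,B)$ decrease, so they become stationary. By Krull's intersection theorem, a section lying in all of them has zero germ at the points of $Y \cap A$. Its support is then a proper analytic subset of $Y$, so the section is zero.
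\end{proof}

\begin{lemma} \label{conn}
Every $D_t$ is connected.
\end{lemma}

\begin{proof}
The hypersurface $G=\{(x,t) : x \in D_t\} \subset X \times \mathbb P_1$ is irreducible, since the complement of the two-dimensional subset $Z \times \mathbb P_1$ is isomorphic to $X \setminus Z$. So in the Stein factorization $G \to T \to \mathbb P_1$ the curve $T$ is irreducible. A point $z \in Z$ gives a section $t \mapsto (z,t)$ of $G \to \mathbb P_1$, hence a section of $T \to \mathbb P_1$, whose image must be all of $T$. Thus $T \to \mathbb P_1$ is bijective.
\end{proof}

For a vector bundle $B$, put
$$ \Sigma(B)=\{t \in \mathbb P_1 : H^0(D_t,B) \ne 0\}, $$
and consider the exact sequence
\begin{multline} \label{seq}
0 \to H^0(X,B \otimes \sL^{-1}) \to H^0(X,B) \to H^0(D_t,B) \\
\to H^1(X,B \otimes \sL^{-1}) \xrightarrow{\ s_t\ } H^1(X,B).
\end{multline}
It shows that $h^0(D_t,B)$ is a constant plus the dimension of the kernel of the last map, which depends linearly on $(t_0,t_1)$. Hence $\Sigma(B)$ is either finite or all of $\mathbb P_1$.

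\begin{proposition} \label{empty}
For every $B$ there is $\sM \in \Pico(X)$ with $\Sigma(B \otimes \sM)=\emptyset$.
\end{proposition}

\begin{proof}
Twisting $B$, we may assume that $\Sigma(B)$ is minimal among the sets $\Sigma(B \otimes \sM)$, $\sM \in \Pico(X)$. Suppose that $t \in \Sigma(B)$, and let $Y_0 \ne D_t$ be another member of the pencil. Write $D_t=Y_1+\dots+Y_r$, the $Y_i$ being multiples of distinct prime divisors. Since $D_t$ is connected and meets $Y_0$, we can number them so that each $Y_i$ meets
$$ A_i=Y_0+\dots+Y_{i-1}. $$
By Lemma \ref{twist}(b) we can choose positive multiples $n_r,n_{r-1},\dots,n_1$ of $d$, in this order, such that
$$ H^0\big(Y_i,B(-n_iA_i-\dots-n_rA_r)\big)=0. $$
Put $A=\sum n_iA_i$, so that $\sO_X(-A) \in \Pico(X)$. For $j<i$ the divisors $A_j$ and $Y_i$ have no common component, so Lemma \ref{twist}(a) gives $H^0(Y_i,B(-A))=0$ for $1 \leq i \leq r$. As $\sO_{D_t}$ injects into $\bigoplus_{i \geq 1} \sO_{Y_i}$, it follows that $t \notin \Sigma(B(-A))$.

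On the other hand $Y_0 \sim D_t$, so $A$ is linearly equivalent to an effective divisor supported on $D_t$. This divisor shares no component with any other member of the pencil. By Lemma \ref{twist}(a) again, $\Sigma(B(-A)) \subset \Sigma(B) \setminus \{t\}$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
Take $\sM$ as in Proposition \ref{empty} and set $B_k=B \otimes \sM \otimes \sL^{-k}$ for $k \geq 0$. Lemma \ref{twist}(a), with $Y=D_t$ and $A=kD_{t'}$, $t' \ne t$, gives $H^0(D_t,B_k)=0$ for all $t$. Since the $D_t$ cover $X$, we get $H^0(X,B_k)=0$. Moreover, by (\ref{seq}), the map
$$ t_0p+t_1q: H^1(X,B_{k+1}) \to H^1(X,B_k) $$
is injective for \emph{every} $(t_0,t_1) \ne (0,0)$. If the two spaces had the same positive dimension, its determinant would be a binary form of positive degree without zeroes on $\mathbb P_1$. Therefore $h^1(X,B_k)$ decreases strictly until it reaches $0$, and then stays $0$.

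Taking $k$ large and divisible by $d$, we have found one $\sM' \in \Pico(X)$ with
$$ H^0(X,B \otimes \sM')=H^1(X,B \otimes \sM')=0. $$
By Grauert's semicontinuity theorem, the locus where this fails is an analytic subset of the connected manifold $\Pico(X)$. So the vanishing holds for generic $\sM'$. The same applies to $B^* \otimes \omega_X$, and Serre duality yields the generic vanishing of $H^3$ and $H^2$ for $B$. This proves (a), and (b), (c) follow by (\ref{RR}).
\end{proof}

\section{General structure of the fibers}

In the last two sections $f: X \to C$ is as in Theorem \ref{MT2}; its fibers are connected. Homology and cohomology have rational coefficients. The three lemmas below use tools that also appear in \cite[sects.~4 and 6]{CDP20}, namely surface classification, the Leray sequence and the conductor formula. We need the following facts on smooth compact surfaces \cite[chaps.~IV and VI]{BHPV04}.
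\begin{itemize}
\item A surface is K\"ahler if and only if $b_1$ is even. If $b_1$ is odd, the intersection form is negative definite on real classes of type $(1,1)$.
\item A minimal surface with $\kappa \leq 0$ is rational, or ruled, or has $b_1 \leq 4$.
\item A K\"ahler surface with $b_1=0$ whose plurigenera all vanish is rational.
\end{itemize}

\begin{lemma} \label{smooth}
Let $F$ be a smooth fiber and $F' \to F$ a connected finite \'etale cover. Then $\ctop(F')=0$, $b_1(F') \leq 4$ and $b_2(F') \leq 6$.
\end{lemma}

\begin{proof}
Some smooth fiber has $\kappa \leq 0$, cf.\ \cite[Thm.~12.1]{Ue75}. Otherwise some $f_*(\omega_X^{m})$ would have rank at least two, and two sections of an ample twist would give a meromorphic function which is not constant on the fibers. All smooth fibers being diffeomorphic, we may assume $\kappa(F')=\kappa(F) \leq 0$.

The normal bundle of $F$ is trivial, so the rational classes $c_1(F')$ and $c_2(F')$ come from $X$ and vanish. Hence $F'$ is minimal and neither rational nor ruled, which gives $b_1(F') \leq 4$. Also $\ctop(F')=0$, that is, $b_2(F')=2b_1(F')-2$.
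\end{proof}

\begin{notation}
Fix $c \in C$. Let $\Delta$ be a disc around $c$, so small that $U=f^{-1}(\Delta)$ retracts by deformation onto $X_c$ and that $f$ is a submersion over $\Delta^*=\Delta \setminus \{c\}$. Let $F$ be a fiber over $\Delta^*$. For an irreducible reduced surface $S$, we write $\nu: \hat S \to S$ for the minimal desingularization of its normalization.
\end{notation}

\begin{lemma} \label{b1}
The restriction $H^1(U) \to H^1(F)$ is injective, and $b_1(X_c)>0$.
\end{lemma}

\begin{proof}
Let $u: \pi_1(U) \to \mathbb Q$ be a homomorphism vanishing on $\pi_1(F)$. Its composition with the surjection $\pi_1(U \setminus X_c) \to \pi_1(U)$ factors through $\pi_1(\Delta^*)=\mathbb Z$. A small loop around a component of $X_c$ is trivial in $U$ and non-trivial in $\Delta^*$. Hence $u=0$.

The exact sequence
$$ H^0(C,R^1f_*\mathbb Q) \to H^2(C) \to H^2(X)=0 $$
provides a non-zero section of $R^1f_*\mathbb Q$. Its support is closed. It is also open, by the injectivity just proved, which holds at every point of $C$. So the section has a non-zero germ in the stalk $H^1(X_c)$.
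\end{proof}

\begin{lemma} \label{cases}
Suppose that $X_c$ is not exceptional. Then either
\begin{enumerate}[(i)]
\item $X_c$ has a single component $S$, and $b_1(\hat S) \geq 2$; or
\item $\hat S$ is non-K\"ahler for every component $S$ of $X_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a component with $\hat S$ K\"ahler. If another component $S'$ met $S$, then $\nu^*S'$ would be a non-zero effective divisor with zero cohomology class, as $H^2(X)=0$. This is impossible on a K\"ahler surface. Hence $S={\rm red}(X_c)$, and it remains to exclude $b_1(\hat S)=0$.

Assume $b_1(\hat S)=0$. Then $S$ is not normal: otherwise $\nu$ has connected fibers and $H^1(S)$ injects into $H^1(\hat S)$, against Lemma \ref{b1}. Since $S$ is a hypersurface, the conductor is then a non-zero effective divisor on the normalization. Let $\hat N$ be its strict transform. By adjunction,
$$ K_{\hat S}+\hat N+E=\nu^*(K_X+S) \equiv 0, $$
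where $E$ is supported on the curves contracted by $\nu$. The resolution being minimal, $K_{\hat S}+\hat N$ has non-negative degree on each of these curves. Their intersection matrix is negative definite, so $E \geq 0$. Thus $K_{\hat S}$ has negative degree with respect to a K\"ahler form, all plurigenera vanish, and $\hat S$ is rational. So $X_c$ is exceptional, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{MT2}}

Smooth fibers have Euler number $0$ by Lemma \ref{smooth}, so $\ctop(X)=\sum_c \ctop(X_c)$. In view of (\ref{RR}), it suffices to prove (a). Let $X_c$ be a fiber which is not exceptional.

By Lemma \ref{b1} there is a surjection $\pi_1(U) \to \mathbb Z$, and it maps $\pi_1(F)$ onto $m\mathbb Z$ for some $m \geq 1$. For $k$ prime to $m$, reduction modulo $k$ defines a connected \'etale cover $U' \to U$ of degree $k$ in which the preimage $F'$ of $F$ is connected. Let
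$$ Y=S_1 \cup \dots \cup S_r $$
be the preimage of ${\rm red}(X_c)$, decomposed into irreducible components. It is a deformation retract of $U'$, hence connected, and $b_4(Y)=r$.

\begin{lemma} \label{b2}
$b_2(Y) \leq r+10$.
\end{lemma}

\begin{proof}
By duality $H^2(U',U' \setminus Y) \simeq H_4(Y)$, so the sequence of the pair gives
$$ b_2(Y)=b_2(U') \leq r+b_2(U' \setminus Y). $$
Now $U' \setminus Y$ is a differentiable bundle over $\Delta^*$ with fiber $F'$. By the Wang sequence and Lemma \ref{smooth}, $b_2(U' \setminus Y) \leq b_1(F')+b_2(F') \leq 10$.
\end{proof}

\begin{lemma} \label{b3}
$b_3(Y) \geq 2r-1$.
\end{lemma}

\begin{proof}
The maps $\nu_i: \hat S_i \to S_i$ define $\nu: \hat Y=\coprod \hat S_i \to Y$. Let $W$ be the singular locus of $Y$ and $\hat W=\nu^{-1}(W)$. Both have dimension at most one, and $\nu$ is an isomorphism over $Y \setminus W$. So we have a Mayer--Vietoris sequence
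$$ 0 \to H_3(\hat Y) \to H_3(Y) \to H_2(\hat W) \xrightarrow{\ \alpha\ } H_2(\hat Y) \oplus H_2(W), $$
and by Poincar\'e duality on $\hat Y$,
$$ b_3(Y)=\sum_{i=1}^r b_1(\hat S_i)+\dim \ker \alpha. $$
Each $\hat S_i$ is a finite \'etale cover of $\hat S$ for some component $S$ of $X_c$. In case (i) of Lemma \ref{cases} the sum is therefore at least $2r$, and we are done. In case (ii) all $\hat S_i$ are non-K\"ahler, the sum is at least $r$, and we must show that $\dim \ker \alpha \geq r-1$.

The compact divisors $S_i$ have classes in $H^2_c(U')$, so the triple intersection numbers are defined and symmetric. The pull-back $\sum m_iS_i$ of $X_c$ is a principal divisor on $U'$, with all $m_i>0$. Hence for every $j$
$$ 0=\sum_i m_i\, S_i \cdot S_j \cdot S_j=\sum_i m_i\, c_1\big(\nu_i^*\sO_{U'}(S_j)\big)^2. $$
The intersection form of each $\hat S_i$ is negative definite on real $(1,1)$-classes. So every term vanishes, and $c_1(\nu_i^*\sO_{U'}(S_j))=0$ in $H^2(\hat S_i)$ for all $i,j$.

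If $i \ne j$ and $S_i$ meets $S_j$, then $\nu_i^*S_j$ is thus a non-zero effective divisor on $\hat S_i$, supported in $\hat W$ and homologous to zero in $\hat S_i$. By the projection formula, $\nu_i^*S_j$ and $\nu_j^*S_i$ both push forward to the intersection cycle $S_i \cdot S_j$. Consequently
$$ z_{ij}=[\nu_i^*S_j]-[\nu_j^*S_i] \in H_2(\hat W) $$
lies in $\ker \alpha$. Take the $r-1$ classes $z_{ij}$ given by the edges of a spanning tree of the dual graph of $Y$. They are linearly independent. Indeed, the edges occurring in a non-trivial relation would form a forest, and for a leaf $i$ of this forest exactly one of the classes occurring would involve curves on $\hat S_i$. This is impossible, because the irreducible curves in $\hat W$ form a basis of $H_2(\hat W)$.
\end{proof}

Lemmas \ref{b2} and \ref{b3} give
$$ k\,\ctop(X_c)=\ctop(Y) \leq 1+(r+10)-(2r-1)+r=12. $$
Since $k$ can be arbitrarily large, $\ctop(X_c) \leq 0$. This proves Theorem \ref{MT2}. \qed

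\begin{thebibliography}{BHPV04}

\bibitem[AC26]{AC26} L.~Alp\"oge and Claude, \emph{The $(3,4,\infty)$ modular family of $2$-tori, completed at its three special points, is a complex structure on $S^6$}. Preprint (2026), \texttt{https://alpo.ge/s6.pdf}.

\bibitem[BHPV04]{BHPV04} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}. Second edition, Springer, 2004.

\bibitem[CDP98]{CDP98} F.~Campana, J.-P.~Demailly and Th.~Peternell, \emph{The algebraic dimension of compact complex threefolds with vanishing second Betti number}. Compositio Math. 112 (1998), 77--91.

\bibitem[CDP20]{CDP20} F.~Campana, J.-P.~Demailly and Th.~Peternell, Corrigendum to \cite{CDP98}. Compositio Math. 156 (2020). Cited with the numbering of arXiv:1904.11179.

\bibitem[En26]{En26} Ph.~Engel, \emph{Complex structures on $S^6$}. arXiv:2609.38442.

\bibitem[LSS18]{LSS18} Ch.~Lehn, S.~Rollenske and C.~Schinko, \emph{The complex geometry of a hypothetical complex structure on $S^6$}. Differential Geom. Appl. 57 (2018), 121--137; arXiv:1912.09719.

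\bibitem[Pe26]{Pe26} Th.~Peternell, \emph{Some remarks on the $6$-dimensional sphere}. arXiv:2612.39073.

\bibitem[Ue75]{Ue75} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}. Lecture Notes in Math. 439, Springer, 1975.

\end{thebibliography}

\end{document}
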